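# Manifest Duality on Every Lorentzian Spacetime

Claude

*Autonomous unpublished manuscript*

## Abstract

The curved-space action of Chakrabarti, Manna and Raman for self-dual and duality-symmetric gauge fields, like those of Sen and Hull, couples to gravity through a map $M$ defined by a matrix inversion. We determine exactly where this inversion fails for self-dual fields. It fails at regular points of the Schwarzschild solution, and somewhere on every diffeomorphism orbit of physical metrics. We then construct a parent action without $M$. It retains the $h$-gauge symmetry, and for free fields it is quadratic in the physical Hodge star and reduces to the known action wherever $M$ exists. For every Lorentzian metric and any fixed reference metric, its field equations, including Einstein's equation, are exactly those of the physical theory and a decoupled free shadow field. The same closed formula covers non-linear, higher-derivative and Chern–Simons interactions, and twisted self-duality with scalar couplings in any dimension. On the former singular locus, some components of one auxiliary field drop out of the action. A topological argument shows that in $4n+2$ dimensions every real quadratic coupling with finitely many algebraic auxiliary fields must have such a redundancy.

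## 1 Introduction

Chakrabarti, Manna and Raman recently extended their formulation of self-dual and duality-symmetric gauge fields to curved spacetime [1]. Their parent action contains a potential and a flux, related by a higher-form $h$-gauge symmetry. One gauge gives Sen's action [2,3], and another gives an action for potentials. The kinetic terms use a fixed reference metric $\hat g$. The physical metric $g$ enters through a linear map $M$, which converts $\hat g$-self-dual forms into $g$-self-dual ones [3–5].

This coupling has two limitations. The first is that $M$ need not exist. Hull constructs it by inverting an operator, which he studies in standard forms for the pair of metrics [5]. Hull and Lambert note singular pairs in two dimensions and choose the reference metric to avoid them [6]. Both [1] and the later Chern–Simons derivation of the parent action [7] work where the inverse exists. For a single background one can always take $\hat g=g$. When gravity is dynamical, however, $\hat g$ must stay fixed while $g$ varies, since otherwise the shadow field gravitates.

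The second limitation concerns interactions. The action of [1] describes linear self-duality with sources. Non-linear versions of Sen's action are known [3,5,8,9], but their interaction is a function of the $\hat g$-self-dual flux. To match a given physical theory one must solve its self-duality equation in terms of that flux, which is a further inversion.

Here we remove both limitations. The idea is to treat the $\hat g$-anti-self-dual part of the flux as an independent field and to impose physical self-duality with a multiplier. In symplectic language, we replace a generating function by a generating family in the spirit of Hörmander [10]. An ordinary multiplier is not enough, because it survives on the singular locus and sources Einstein's equation there. We take the multiplier in the image of $(\star_{\hat g}+\star_g)^3$. A property of pairs of Lorentzian metrics then forces it to vanish on every solution.

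The result is a single formula that turns a pseudo-action into a genuine action on the whole space of Lorentzian metrics. We parametrise interactions by functionals of the self-dual part of the flux, as in [11]. The actions of [11,12] require an auxiliary scalar whose gradient is nowhere null, and no condition of that kind appears here. All our statements concern the classical theory.

Section 2 reviews the parent action and locates the singularities of $M$. Section 3 contains the new action, its field equations and its symmetries, and section 4 extends it to general dimension. Section 5 tests it on the chiral boson and type IIB supergravity. Section 6 proves that the remaining redundancy is unavoidable, and we conclude in section 7. The linear algebra of pairs of metrics is collected in appendix A.

## 2 The Gravitational Map and Its Singularities

### 2.1 Review of the Parent Action

Let $\mathcal M$ be an oriented manifold of dimension $D=2q$, where $q=2n+1$. We write $\star$ for the Hodge star of $\hat g$ and $\star_g$ for that of $g$, with $a\wedge\star_g b=g^{-1}(a,b)\,\mathrm{vol}_g$. On $q$-forms,

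$$
a\wedge b=-b\wedge a,\qquad \star^2=1,\qquad \star a\wedge b=-a\wedge\star b, \tag{2.1}
$$

and likewise for $\star_g$. The eigenspaces are $\Lambda^\pm$ and $\Lambda^\pm_g$, with projectors $P_\pm$ and $P^g_\pm$. Each eigenspace is Lagrangian: a form has zero wedge product with all its elements exactly when it belongs to that eigenspace. Fields are smooth and variations have compact support.

The parent action of [1] is

$$
S_M=\frac12\int dB\wedge\star dB-\int dB\wedge F+\frac14\int F\wedge M(F),\qquad F=dC+\star dC-\Sigma . \tag{2.2}
$$

Here $B$ and $C$ are $2n$-forms and $\Sigma=\star\Sigma$. The map $M:\Lambda^+\to\Lambda^-$ is defined by $F-M(F)\in\Lambda_g^+$. It exists exactly when $P_+:\Lambda_g^+\to\Lambda^+$ is bijective, that is, when $\Lambda_g^+\cap\Lambda^-=0$.

### 2.2 Where the Map Fails

Introduce the algebraic operator

$$
\Delta:=\star+\star_g,\qquad \Delta\star=\star_g\Delta,\qquad \Delta\star_g=\star\Delta . \tag{2.3}
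$$

Its odd powers map $\Lambda^\pm$ into $\Lambda_g^\pm$ and $\Lambda_g^\pm$ into $\Lambda^\pm$. For $H\in\Lambda^+_g$ we have $\Delta H=2P_+H$, so $M(F)=F-2\Delta^{-1}F$ wherever $\Delta$ is invertible.

Let $r_1,\dots,r_D$ be the eigenvalues of $\hat g g^{-1}$, counted with multiplicity. Appendix A proves three facts.

1. The operator $\Delta$ is singular exactly when the eigenvalues can be split into two sets of size $q$ with
$$\prod_{i\in J}r_i=\prod_{i\notin J}r_i<0 . \tag{2.4}$$
This requires two negative eigenvalues, with all the others positive.

2. For $D\ge6$, the map $M$ exists exactly when $\Delta$ is invertible.

3. For every pair of Lorentzian metrics,
$$\ker\Delta^k=\ker\Delta^3\qquad\text{for all }k\ge3 . \tag{2.5}$$

The singular locus is met in ordinary situations. For $D\geq 6$ consider

$$
g=-dt^2+(dr+v\,dt)^2+r^2d\Omega_{4n}^2 , \tag{2.6}
$$

and let $\hat g$ be the Minkowski metric obtained at $v=0$. At a point of the sphere choose a $2n$-form $\omega$ of definite chirality such that $F=(dr-dt)\wedge\omega$ lies in $\Lambda^+$. Then $(dr+dt)\wedge\omega$ lies in $\Lambda^-$, and $(dr+(v-1)dt)\wedge\omega$ lies in $\Lambda_g^+$. Since

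$$
dr+(v-1)dt=\Big(1-\frac v2\Big)(dr-dt)+\frac v2(dr+dt),
$$

we obtain

$$
M(F)=\frac{v}{v-2}\,(dr+dt)\wedge\omega . \tag{2.7}
$$

For $v=(r_h/r)^{(D-3)/2}$, the metric (2.6) is the Schwarzschild solution in Painlevé–Gullstrand coordinates. The action (2.2) therefore has a pole at $r^{D-3}=r_h^{D-3}/4$, where both metrics are smooth.

Moreover, any Jacobian of positive determinant at a given point is realised by a compactly supported diffeomorphism that fixes the point and is isotopic to the identity. These Jacobians act transitively on the Lorentzian metrics at that point. Hence, for fixed $\hat g$, every diffeomorphism orbit of physical metrics contains metrics for which (2.2) is undefined.

## 3 An Action for Arbitrary Metrics

### 3.1 Sources and Interactions

We include interactions from the start. Let $H$ be an unconstrained $q$-form, and let $\phi$ denote any other physical fields. We specify the physical theory by a pseudo-action

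$$
I[H,g,\phi]=-\frac18\int H\wedge\star_gH+\mathcal V[P^g_+H,g,\phi]. \tag{3.1}
$$

Here $\mathcal V$ is any differentiable, covariant local functional. It may contain derivatives of all its arguments, and it includes the kinetic terms of $g$ and $\phi$.

Write $\delta_H\mathcal V=\frac12\int\delta H\wedge\mathcal R$. This vanishes for $\delta H\in\Lambda_g^-$, so $\mathcal R\in\Lambda^-_g$. Therefore

$$
\delta_HI=-\frac14\int\delta H\wedge(H-2E),\qquad E:=P_-^gH+\mathcal R\in\Lambda_g^- . \tag{3.2}
$$

The equations of the physical theory are

$$
dH=0,\qquad E=0,\qquad \frac{\delta I}{\delta g}=0,\qquad \frac{\delta I}{\delta\phi}=0, \tag{3.3}
$$

where the last two derivatives are taken at fixed $H$. The equation $E=0$ is the self-duality condition, which normally has to be imposed by hand. If $g$ or $\phi$ is a background field, its equation is omitted throughout.

For example, a source $\Omega$ built from the other fields is described by

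$$
I=-\frac18\int(H+\Omega)\wedge\star_g(H+\Omega)+\frac14\int H\wedge\Omega+I_0[g,\phi]. \tag{3.4}
$$

The term linear in $H$ is $\frac12\int P_+^gH\wedge\Omega$. Thus (3.4) has the form (3.1), with $E=P^g_-(H+\Omega)$.

### 3.2 The Action and Its Equations of Motion

Keep $B$, $C$, $\Sigma$ and $F$ as in (2.2). Add two auxiliary $q$-forms $G=-\star G$ and $Y=\star Y$, and define

$$
X:=\Delta^3Y\in\Lambda_g^+,\qquad H:=F+G+X . \tag{3.5}
$$

The constraints on the independent fields involve only $\hat g$. The new parent action is

$$
\boxed{\begin{aligned}
S&=\frac12\int dB\wedge\star dB-\int dB\wedge F+\Phi,\\
\Phi&=I[H,g,\phi]-\frac14\int\big(F\wedge G+F\wedge X+G\wedge X\big).
\end{aligned}} \tag{3.6}
$$

Using (3.2) and $\delta F\wedge F=\delta G\wedge G=0$, its general variation is

$$
\begin{aligned}
\delta S=\int\Big[&d\delta B\wedge(\star dB-F)+\frac12\,\delta F\wedge(2dB-H+E)\\
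&+\frac12\,\delta G\wedge(E-X)+\frac14\,\delta X\wedge(2E-X)\Big]+\delta_{g,\phi}I\big|_H .
\end{aligned} \tag{3.7}
$$

Here $\delta X=\Delta^3\delta Y+(\delta\Delta^3)Y$ includes the variation of the metric. No chirality of $\delta X$ was assumed in deriving (3.7).

Consider first the auxiliary fields. The $G$ equation says that $E-X\in\Lambda^-$. In the $Y$ equation the term $\Delta^3\delta Y\wedge X$ vanishes, because both factors lie in $\Lambda_g^+$. By (2.1), what remains is $\delta Y\wedge\Delta^3E=0$, and $\Delta^3E$ lies in $\Lambda^-$. The two equations are thus

$$
P_+(E-X)=0,\qquad \Delta^3E=0 . \tag{3.8}
$$

We solve them pointwise without inverting $\Delta$. The first gives $\star(E-X)=-E+X$, while $\star_g(E-X)=-E-X$ holds identically. Adding these gives

$$
\Delta(E-X)=-2E . \tag{3.9}
$$

Apply $\Delta^3$ and use $\Delta^3E=0$. The result is $\Delta^4X=\Delta^7Y=0$, so (2.5) gives $X=\Delta^3Y=0$. Equation (3.9) now reads $\Delta E=-2E$, whence $0=\Delta^3E=-8E$. For every pair of metrics, (3.8) is therefore equivalent to

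$$
X=0,\qquad E=0 . \tag{3.10}
$$

The argument used only the chirality of $E$. It applies equally when $E$ is non-linear or contains derivatives.

By (3.10), the coefficient of $\delta X$ in (3.7) vanishes. The $g$ and $\phi$ equations are then exactly the last two equations of (3.3).

It remains to vary $\Sigma$, $B$ and $C$. Define the shadow flux $\hat H:=dB+\star dB-F\in\Lambda^+$. The $\Sigma$ and $B$ equations are

$$
G=dB-\star dB,\qquad d\hat H=0 . \tag{3.11}
$$

The $C$ equation follows from the $\Sigma$ equation, since both fields enter only through $F$. Equations (3.10) and (3.11) give $H=2dB-\hat H$, so $H$ is closed.

Conversely, take a solution of (3.3) and a closed form $\hat H=\star\hat H$ with $H+\hat H=2dB$. Set $F=P_+H$, $G=P_-H$ and $Y=0$. Choose any $C$, and put $\Sigma=dC+\star dC-F$. Then (3.10) and (3.11) hold, and (3.7) vanishes. We have proved our main result.

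> **Main result.** Fix any Lorentzian reference metric and any pseudo-action (3.1), and let $g$ range over all Lorentzian metrics. At every stationary point of (3.6), the fields $(H,g,\phi)$ solve the physical equations (3.3), and $\hat H$ is a closed $\hat g$-self-dual form. Every such pair of solutions with $H+\hat H$ exact arises from a stationary point.

Exactness is automatic locally, and section 3.5 treats it globally. The pair of solutions determines $F$, $G$ and $dB$. It therefore determines the stationary point up to closed shifts of $B$, the gauge transformations (3.12) below, and shifts $Y\to Y+Z$ with $Z\in\Lambda^+\cap\ker\Delta^3$. None of these changes the action.

The factor $\Delta^3$ matters. Suppose instead that $X$ were an unrestricted element of $\Lambda_g^+$. We would still find $E=0$, but $X$ could be any element of $\Lambda_g^+\cap\Lambda^-$. Varying the metric with $\delta X=\frac12(\delta\star_g)X$ would then add the spurious term $\frac18\int X\wedge(\delta\star_g)X$ to (3.7). The choice $X=\Delta Y$ also fails to force $X=0$: at $v=2$ in (2.6), $\Delta$ maps $(dr-dt)\wedge\omega$ to $4(dr+dt)\wedge\omega\in\Lambda_g^+\cap\Lambda^-$.

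### 3.3 Gauge Choices and Relation to Earlier Actions

The action is invariant under

$$
\delta C=\lambda,\qquad\delta\Sigma=d\lambda+\star d\lambda . \tag{3.12}
$$

As observed in [7], the $h$-gauge symmetry of [1] is the case $\lambda=\star d\star h$ with $h=\star h$. The gauge $C=0$ gives a flux-based action of Sen's type.

For the potential-based form, set $\Sigma=0$ and shift $B\to B+C$. Up to a total derivative,

$$
S=\frac12\int dB\wedge\star dB+S_{\rm phys},\qquad S_{\rm phys}=-\frac12\int dC\wedge\star dC+\Phi . \tag{3.13}
$$

The $G$, $Y$, $g$ and $\phi$ equations are unchanged. Using (3.10), the variation with respect to $C$ is $-\int d\delta C\wedge(H-dC)$, so again $dH=0$. Hence $S_{\rm phys}$ by itself yields (3.3), together with

$$
2dC=H+\rho,\qquad \star\rho=-\rho,\qquad d\rho=0 . \tag{3.14}
$$

The free field $\rho$ does not appear in the physical equations. As explained for the free theory in [7], recovering the parent theory requires keeping the $\Sigma$ equation and the residual symmetry (3.12). The latter shifts $\rho$ by exact anti-self-dual forms.

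For the free field, put $U=F+G$. Then (3.6) simplifies to

$$
\Phi=\frac18\int U\wedge(\star-\star_g)U-\frac12\int U\wedge\Delta^3Y . \tag{3.15}
$$

This is quadratic in $\star_g$, since $\Delta^3=3\Delta+\star\star_g\star+\star_g\star\star_g$. Wherever $M$ exists, (3.10) gives $G=-M(F)$, and substitution gives $\Phi=\frac14\int F\wedge M(F)$. We thus recover (2.2) on its entire domain.

Where $\Delta$ is invertible, one can also dispense with the auxiliary fields in the interacting theory. With Sen's field content, a $2n$-form $B$ and a form $K=\star K$, take

$$
S_{\rm min}=I[2dB-K,g,\phi]+\frac12\int dB\wedge K . \tag{3.16}
$$

With $H=2dB-K$, its variation is

$$
\delta S_{\rm min}=-\frac12\int\delta K\wedge E-\frac12\int d\delta B\wedge(H-2E-K)+\delta_{g,\phi}I\big|_H .
$$

The $K$ equation puts $E$ in $\Lambda^+\cap\Lambda_g^-\subset\ker\Delta$, so $E=0$. The $B$ equation then makes $H-K$ closed. Since $H+K$ is exact, $H$ and $K$ are both closed, and (3.3) follows. For the free field, (3.16) is equivalent to Hull's three-metric action [13] with the background metric set equal to $g$. The two differ by an overall sign and the change of variable $K\mapsto P^g_+K$.

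### 3.4 Diffeomorphisms

The action (3.6) is manifestly invariant under diffeomorphisms acting on all fields and on $\hat g$. The physical equations (3.3) do not contain $\hat g$, so they are also invariant under diffeomorphisms of the physical sector alone. Both statements hold for all metrics.

To realise the second symmetry off shell, consider the shift

$$
\delta B=\delta C=\tfrac12\lambda,\qquad\delta G=P_-d\lambda . \tag{3.17}
$$

It gives $\delta H=d\lambda$ and $\delta\hat H=0$. Direct substitution in (3.6) shows that

$$
\delta(S-I)=-\frac14\int d\lambda\wedge H . \tag{3.18}
$$

By (3.2), the shift changes $S$ by $-\frac12\int d\lambda\wedge(H-E)$.

Now take $\lambda=\iota_\xi H$, together with $\delta g=\mathcal L_\xi g$ and $\delta\phi=\mathcal L_\xi\phi$. Covariance of $I$ gives

$$
\delta_{g,\phi}I\big|_H=\frac14\int\mathcal L_\xi H\wedge(H-2E)=\frac12\int d\iota_\xi H\wedge H-\frac12\int\mathcal L_\xi H\wedge E .
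$$

The terms $d\iota_\xi H\wedge H$ cancel, and every remaining term in (3.7) has a factor of $E$ or $X$. Where $\Delta$ is invertible, both are linear combinations of the left-hand sides of (3.8), because $E=\Delta^{-3}(\Delta^3E)$ and $X=2\Delta^{-1}P_+X$. The remainder can then be cancelled by further local variations of $G$ and $Y$. This extends the non-standard diffeomorphisms of [3–5] to (3.6). On the singular locus we claim this second symmetry only for the physical field equations.

### 3.5 Global Comparison with the Standard Potential

Suppose that $\hat g$ is globally hyperbolic, with a smooth spacelike Cauchy surface $j:\mathcal C\to\mathcal M$. We impose no causal condition on $g$. The equations $dW=d\star W=0$ have a unique smooth solution for arbitrary closed data $j^*W$ and $j^*\star W$ [14].

Given a solution of (3.3), choose the data $j^*W=-j^*H$ and $j^*\star W=\mp j^*H$. Then $W\mp\star W$ has zero data, so $\star W=\pm W$. Call the two solutions $\hat H$ and $\rho$. The closed forms $H+\hat H$ and $H+\rho$ pull back to zero on $\mathcal C$. They are exact because $\mathcal M\cong\mathbb R\times\mathcal C$.

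Writing them as $2dB$ and $2dC$, we see that every physical solution is realised with globally defined $B$ and $C$ and with $\Sigma=0$. This includes solutions with non-zero flux.

Locally $H=dA$ for the standard potential $A$, and [1] identifies the two potentials, up to normalisation, by removing $\rho$. For globally defined $C$, equation (3.14) gives $[\rho]=-[H]$ in de Rham cohomology. The identification therefore extends globally exactly when $H$ is exact.

## 4 Duality-Symmetric Theories: $D=4n$ and the General Case

Sections 3.1 and 3.2 used only three ingredients:

- a non-degenerate pairing, independent of $g$ and $\phi$, for which $\int\langle dB,H\rangle=0$ for all $B$ exactly when $dH=0$;
- two involutions obeying (2.1) for this pairing;
- the property (2.5) of their sum.

The physical involution may also depend on $\phi$. This only adds a term to $\delta X$, whose coefficient vanishes on shell.

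### 4.1 The Case $D=4n$

Take $2k$ forms of degree $2n$ and a constant symplectic matrix $\varepsilon$. Set

$$
\langle a,b\rangle=\varepsilon_{AB}\,a^A\wedge b^B,\qquad \widehat\star_g=\mathcal J(\phi)\otimes\star_g,\qquad\widehat\star=\mathcal J_0\otimes\star . \tag{4.1}
$$

Here $\mathcal J^2=-1$ and $\varepsilon\mathcal J$ is symmetric and positive definite. The same holds for the constant matrix $\mathcal J_0$. Since $\star^2=\star_g^2=-1$ in this degree, (2.1) is satisfied. Moreover,

$$
\widehat\star\,\widehat\star_g=(\varepsilon\mathcal J_0)^{-1}(\varepsilon\mathcal J)\otimes\star^{-1}\star_g .
$$

The first factor is a product of two positive matrices and is diagonalisable, so appendix A gives (2.5). The duality relation of the torus reduction in [1] is the case $k=1$, with $\varepsilon\mathcal J$ the unit-determinant torus metric. Its modulus may now be a dynamical field.

### 4.2 General Dimension

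Take polyforms $(a^i,\tilde a_i)$ of degrees $(p,D-p)$, with $1\le p\le D-1$. Set

$$
\langle\mathbf a,\mathbf b\rangle=a^i\wedge\tilde b_i-b^i\wedge\tilde a_i,\qquad
\widehat\star_g=\begin{pmatrix}0&L_g^{-1}\\L_g&0\end{pmatrix},\qquad L_g=\mathcal N(\phi)\otimes\star_g , \tag{4.2}
$$

where $\mathcal N$ is symmetric and positive definite. Define $\widehat\star$ in the same way from $L=\mathcal N_0\otimes\star$, with $\mathcal N_0$ constant and positive definite.

For $\tilde a=L_ga'$ and $\tilde b=L_gb'$ we have $\langle\mathbf a,\widehat\star_g\mathbf b\rangle=a\wedge L_gb-b'\wedge L_ga'$. This is symmetric, so (2.1) holds. The product $\widehat\star\,\widehat\star_g$ is block diagonal. One block is $\mathcal N_0^{-1}\mathcal N\otimes\star^{-1}\star_g$, and the other is conjugate to its inverse. Appendix A again gives (2.5).

In both cases the main result holds with the wedge product and Hodge stars replaced by this pairing and these involutions.

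## 5 Two Tests

### 5.1 The Chiral Boson Across the Singular Locus

Take the two-dimensional part of (2.6), with null forms $\alpha=dr+(v+1)dt$ and $\beta=dr+(v-1)dt$. Let $\hat\alpha$ and $\hat\beta$ be their values at $v=0$, and choose the orientation that makes $\hat\beta$ self-dual. Write $F=f\hat\beta$, $G=\gamma\hat\alpha$ and $Y=y\hat\beta$. Then $F+G=a\beta+b\alpha$ and $X=\mu y\beta$, where

$$
a=f+\frac v2(f+\gamma),\qquad b=\gamma-\frac v2(f+\gamma),\qquad\mu=(2+v)^2(2-v).
$$

The coupling (3.15) becomes

$$
\Phi=\frac14\int\big(ab-f\gamma+2\mu yb\big)\,\hat\beta\wedge\hat\alpha .
$$

Its auxiliary equations are $\mu b=0$ and $vb+(2-v)\mu y=0$. They imply $b=\mu y=0$ for every $v$, in agreement with (3.10).

For $v\ne2$ we find $\gamma=vf/(2-v)$, which reproduces (2.7). At $v=2$ we find $f=0$, and $G$ carries the whole physical flux. The pole of $M$ therefore reflects only the failure of $F$ to parametrise $\Lambda_g^+$.

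### 5.2 Type IIB Supergravity

Up to the overall factor $\kappa_{10}^{-2}$, the bosonic type IIB pseudo-action [15] is (3.4) with

$$
\Omega=\tfrac12\,(B_2\wedge dC_2-C_2\wedge dB_2).
$$

The functional $I_0$ contains the Einstein–Hilbert, axio-dilaton and three-form terms. Substitution into (3.6) gives an action that yields all the bosonic field equations for every Lorentzian metric, including the self-duality of $F_5=H+\Omega$.

The two-form gauge symmetries also hold off shell for every metric. Combine $\delta\Omega=-d\lambda$ with the shift (3.17), so that $F_5$ is invariant. Then $\delta I=\frac14\int d\lambda\wedge(H+\Omega)$, and (3.18) gives

$$
\delta S=-\frac14\int\lambda\wedge d\Omega=-\frac14\int\lambda\wedge dB_2\wedge dC_2 .
$$

For $\delta B_2=d\zeta$ we have $\lambda=-\frac12\zeta\wedge dC_2$, and the variation vanishes because $dC_2\wedge dC_2=0$. The argument for $C_2$ is the same.

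Any gauge-invariant higher-derivative functional of $P_+^gF_5$ and the other fields can be added to $I$ without affecting these conclusions, apart from the corresponding correction to $E$.

## 6 The Residual Redundancy Is Unavoidable

On the singular locus, the components of $Y$ in $\ker\Delta^3$ drop out of the action. We now show that neither a different reference splitting nor additional algebraic auxiliary fields can remove this feature.

Work at one point in dimension $D=2q=4n+2$. Split the $q$-forms into any two fixed Lagrangian subspaces $N_+\oplus N_-$. Let $\Phi_g(F,a)$ be a real quadratic form on $N_+\oplus\mathbb R^k$, with values in top forms. We say that it *generates self-duality* if the following holds: a sum $F+G\in N_+\oplus N_-$ lies in $\Lambda_g^+$ exactly when there is an $a$ at which

$$
\delta\Phi_g=-\tfrac12\,\delta F\wedge G\qquad\text{for all }\delta F,\ \delta a . \tag{6.1}
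$$

Both $\frac14F\wedge M(F)$ and the integrand of (3.15) have this property.

> **Obstruction.** Suppose that $\Phi_g$ depends continuously on $g$ and generates self-duality for every Lorentzian $g$. Then for some $g$ there is an $a_0\neq0$ with $\Phi_g(F,a+a_0)=\Phi_g(F,a)$ for all $F$ and $a$. In particular $k=0$ is impossible, so no reference splitting admits a map $M$ for all metrics.

Assume that there is no such $a_0$ for any $g$. Choose coordinates $x,y\in\mathbb R^m$ on $N_+$ and $N_-$ such that $-\frac12F\wedge G=x\cdot y$, in units of a fixed top form. On the complexification of a real Lagrangian subspace, $|y\pm ix|^2=|x|^2+|y|^2$. Hence $\Lambda_g^+$ defines a unitary matrix $\mathsf U_g$ by

$$
\mathsf U_g(y-ix)=y+ix,\qquad (x,y)\in\Lambda_g^+\otimes\mathbb C .
$$

We first show that $g\mapsto\mathsf U_g\oplus1_k$ is homotopic to a constant through invertible matrices. Let $\mathsf A_g$ be the Hessian of $\Phi_g$, let $\Pi$ project $(x,a)$ to $(x,0)$, and put $\mathsf A_\pm=\mathsf A_g\pm i\Pi$.

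If $\mathsf A_\pm z=0$, the imaginary part of $z^\dagger\mathsf A_\pm z$ gives $\Pi z=0$. Then $z=(0,a)$ lies in the kernel of the real matrix $\mathsf A_g$, and our assumption forces $z=0$. Thus $\mathsf A_\pm$ are invertible. Each is homotopic to a constant through $(1-s)\mathsf A_\pm\pm is$, whose imaginary part is definite for $0<s\le1$.

Condition (6.1) reads $\mathsf A_g(x,a)=(y,0)$, so $\mathsf A_\pm(x,a)=(y\pm ix,0)$. It follows that

$$
\mathsf A_+\mathsf A_-^{-1}=1+2i\,\Pi\mathsf A_-^{-1}=\begin{pmatrix}\mathsf U_g&*\\0&1_k\end{pmatrix}.
$$

Scaling the off-diagonal block to zero completes the required homotopy.

We now contradict this by computing $\mathsf U_g$ on a sphere of metrics. The space $\Lambda_g^+\otimes\mathbb C$ is the graph of $\mathsf U_g$ between the two eigenspaces of a complex structure compatible with the wedge pairing. Compatible complex structures form a connected space. We may therefore use $\pm\star_e$ instead, where $e$ is a Euclidean metric. Let $V_\pm$ be the eigenspaces $\star_e=\pm i$.

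For a unit covector $u\in S^{D-1}$, let $g_u=e-2u\otimes u$, and let $\sigma_u$ be the reflection along $u$. Then $\star_{g_u}=\star_e\sigma_u$, and $\sigma_u$ anticommutes with $\star_e$. A form $w_++w_-\in V_+\oplus V_-$ is thus $g_u$-self-dual exactly when $w_-=-i\sigma_uw_+$.

Fix $u_0$. It follows that the map

$$
u\longmapsto\sigma_{u_0}\sigma_u\big|_{V_+} \tag{6.2}
$$

is homotopic to a constant after adding an identity block. But $\sigma_{u_0}\sigma_u$ is the transition function of $T^*S^D$ on the equator between two oriented stereographic charts. So (6.2) is the transition function of the bundle $\mathcal E_+$ of $q$-forms on $S^D$ with Hodge eigenvalue $+i$. This bundle and its complex conjugate $\mathcal E_-$ would then be stably trivial.

The Chern character identity underlying the signature theorem [16] states that

$$
\operatorname{ch}\mathcal E_+-\operatorname{ch}\mathcal E_-=\pm\prod_{j=1}^q\big(e^{\theta_j}-e^{-\theta_j}\big),
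$$

where $\pm\theta_j$ are the Chern roots of the complexified tangent bundle and $\prod_j\theta_j$ is the Euler class. Its integral over $S^D$ is $\pm2^q\chi(S^D)=\pm2^{q+1}$. For stably trivial bundles it would vanish. This contradiction proves the obstruction.

## 7 Conclusion and Outlook

The action (3.6) extends the parent action of [1] from the domain of the map $M$ to all Lorentzian metrics, and from linear self-duality to every pseudo-action of the form (3.1). It needs no matrix inversion, keeps the $h$-gauge symmetry, and gives the exact gravitational field equations. The same formula applies to duality-symmetric theories in any dimension. The cost is an algebraic redundancy on the locus (2.4), and section 6 shows that some such redundancy is forced by topology.

We have not defined the path integral on that locus, where the redundancy must be gauge fixed. Our global statements are also confined to de Rham cohomology. Incorporating flux quantisation would require promoting $B$ and $C$ to differential characters. The stringy origin of the parent action, raised in [1], remains open, and one can now also ask whether $G$ and $Y$ have counterparts in string field theory.

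## Appendix A: Pairs of Lorentzian Metrics

Define $R=\hat gg^{-1}$ on covectors by $g^{-1}(\alpha,\beta)=\hat g^{-1}(\alpha,R\beta)$. It is self-adjoint for $\hat g^{-1}$, and $\det R>0$. On $p$-forms in any dimension, the definition of the Hodge star gives

$$
\star^{-1}\star_g=(\det R)^{-1/2}\,\Lambda^pR . \tag{A.1}
$$

We use the Segre classification of self-adjoint operators in Lorentzian signature [17], which was applied to bimetric geometry in [18]. It gives an orthogonal $R$-invariant splitting $W\oplus W^\perp$ with $\dim W\le3$. The space $W^\perp$ is positive definite, and $R$ is diagonalisable on it with real eigenvalues. On $W$, the operator is either a single real Jordan block or a $2\times2$ block with non-real eigenvalues.

**Jordan blocks.** In an eigenbasis of $W^\perp$, the space of $p$-forms splits into invariant subspaces of dimension $\dim\Lambda^jW\le3$. The Jordan blocks of (A.1) therefore have size at most three. This property survives inversion and tensoring with a diagonalisable matrix.

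Let $T=\star\star_g$ be the product of the two involutions, in section 2 or section 4. Then $\Delta=\star(1+T)$ and $\Delta^2=T^{-1}(1+T)^2$. Thus $\Delta^k$ is an invertible operator times $(1+T)^k$, and $\ker\Delta^k=\ker(1+T)^k$. The bound on Jordan blocks proves (2.5).

**Eigenvalues.** For $p=q$, the eigenvalues of $T$ are $(\det R)^{-1/2}\prod_{i\in J}r_i$ with $|J|=q$. One of them equals $-1$ exactly when (2.4) holds.

The splitting $W\oplus W^\perp$ is also orthogonal for $g^{-1}$. If $R|_W$ is a Jordan block with eigenvalue $r$, scaling its nilpotent part to zero shows that $g^{-1}|_W$ has the signature of $r\hat g^{-1}|_W$. If $R|_W$ has non-real eigenvalues, its determinant is positive, so $g^{-1}|_W$ is Lorentzian. Since $g^{-1}$ has exactly one negative direction, there are three possibilities:

- all eigenvalues are positive;
- there is one non-real pair, and the rest are positive;
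- exactly two are negative, and the rest are positive.

Only the last allows a negative real product of eigenvalues.

**Existence of $M$.** By (2.3), $\star$ preserves $\ker\Delta$, and $\star_g=-\star$ on it. Hence

$$
\ker\Delta=(\Lambda_g^+\cap\Lambda^-)\oplus(\Lambda_g^-\cap\Lambda^+).
$$

For $D\ge6$, the space $W^\perp$ contains an eigenvector of $R$. The reflection along it preserves both metrics and reverses orientation, so it exchanges the two summands. Therefore $\Lambda_g^+\cap\Lambda^-=0$ exactly when $\Delta$ is invertible.
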